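\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{An elementary solution of the Ten Martini Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the almost Mathieu operator has Cantor spectrum
whenever the frequency is irrational and the coupling is not zero. The proof
treats all parameters at once and quotes only textbook facts.
\end{abstract}

\maketitle

\section{Introduction}

Given a \emph{coupling} $\lambda$, a \emph{frequency} $\alpha$ and a
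\emph{phase} $\theta$, all real, the almost Mathieu operator acts on
$\ell^2(\Z)$ by
\begin{equation}
(H_{\lambda,\theta}u)_n=u_{n+1}+u_{n-1}+2\lambda\cos 2\pi(\theta+n\alpha)\,u_n.
\end{equation}
Throughout the paper $\alpha$ is a fixed irrational number, which we leave out
of the notation. The spectrum is then the same for all $\theta$, and we call it
$\Sigma_\lambda$.

The Cantor structure of $\Sigma_\lambda$ was predicted by Azbel \cite{Az}, and
Simon \cite{S} named the question after a reward offered by Kac. Following
partial results, among them \cite{BS}, \cite{CEY}, \cite{L}, \cite{P},
\cite{AK}, it was settled by Avila and Jitomirskaya \cite{AJ}. Our purpose is
to prove their theorem from first principles.

\begin{mainthm}
If $\alpha$ is irrational and $\lambda\neq0$, then $\Sigma_\lambda$ is a Cantor
set.
\end{mainthm}

The proof in \cite{AJ} joins a Liouville argument to a Diophantine one, the
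latter resting on a difficult localization theorem. Ge, Jitomirskaya and You
\cite{GJY} removed the division into cases by combining Kotani theory with an
all-frequency form of the argument of Puig. The stronger ``dry'' statement, that
all gaps are open, was obtained for $|\lambda|\neq1$ by Avila, You and Zhou
\cite{AYZ}, and for all $\lambda\ne0$ by Borgnia and Faust \cite{BF}.

The proof in \cite{BF} is the simplest earlier one that we know, and it is the
closest to ours. An identity for the resolvent shows there that the maximum of
the Lyapunov exponent over a gap is monotone in $\lambda$, and this maximum is
followed upwards from small coupling. Two substantial results are imported. One
is the existence of gaps at small coupling, taken from the memoir \cite{HKS}.
The other is the work of Bourgain and Jitomirskaya \cite{BJ} on the continuity
of the Lyapunov exponent and its value on the spectrum. That work rests on large
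deviation estimates and the avalanche principle, and \cite{AJ} and \cite{GJY}
depend on it too.

We keep the identity and the overall plan of \cite{BF}, and simplify the
argument in three ways. First, we use the identity at non-real energies, where
the resolvent always exists. There is then no gap and no maximum to follow, and
one ordinary differential equation does the work of the continuation argument.
Second, the gaps at small coupling are obtained from a $2\times2$ determinant.
Third, we do not need continuity of the Lyapunov exponent, and we derive its
vanishing on the spectrum in about a page, from Jensen's formula and Bernstein's
inequality. The resulting proof involves no localization, reducibility, Kotani
theory or large deviations, and it still gives the dry statement.

\subsection{Strategy}

By duality we may take $0<\lambda\le1$. Let $N_\lambda$ be the integrated
density of states, let $\HH$ be the upper half plane, and put
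$w_\lambda(z)=\int\ln(z-x)\,dN_\lambda(x)$. The real part of $w_\lambda$ is the
Lyapunov exponent. For $t\in(0,1)$ consider the horizontal ray
\begin{equation}\label{ray}
R_t=\{\ell+i\pi(1-t),\ \ell>0\}.
\end{equation}
If $N_\lambda=t$ on a gap, then $w_\lambda(\HH)$ misses a point of $R_t$. If
$N_\lambda$ takes the value $t$ only once, then $w_\lambda(\HH)$ contains all of
$R_t$, because the Lyapunov exponent vanishes on the spectrum. We show in
\S\ref{sub} that $w_\lambda(\HH)$ shrinks as $\lambda$ grows, so a point which
is missed at small coupling is missed from then on. Gaps at small coupling are
found in \S\ref{small}, and the proof is assembled in \S\ref{main}. The
vanishing of the Lyapunov exponent is independent of the rest, and is left to
\S\ref{zero}.

\begin{rem}
Lemma \ref{cone} is the ``magnetic balance'' of \cite{BF}, evaluated at a
complex energy. The difference equations behind it, and the idea of studying the
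Lyapunov exponent in the gaps as the coupling varies, appear earlier in the work
of Riedel \cite{R}. The function $w$ and its image are classical \cite{MO},
\cite{JM}, and (\ref{ode}) is an equation of Loewner type. The method of
\S\ref{small} is ordinary degenerate perturbation theory. What we believe to be
new is Theorem \ref{subord}, with its use in \S\ref{main}, and the proof in
\S\ref{zero}, whose antecedents are named there.
\end{rem}

\section{Background}

\subsection{Integrated density of states, spectrum, duality}

The facts in this paragraph can be found in \cite{AS}, \cite{CS}. The normalized
eigenvalue counting functions of the restrictions of $H_{\lambda,\theta}$ to long
intervals converge to a continuous function $N_\lambda$. The probability measure
$dN_\lambda$ is the average over $\theta$ of the spectral measures of $\delta_0$,
and its support is $\Sigma_\lambda$. We have $N_0(-2\cos\pi t)=t$ for
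$0\le t\le1$, and the min-max principle gives
\begin{equation}\label{minmax}
N_\lambda(E-2|\lambda-\mu|)\le N_\mu(E)\le N_\lambda(E+2|\lambda-\mu|).
\end{equation}
Shifting $\theta$ by $1/2$ shows that $\Sigma_{-\lambda}=\Sigma_\lambda$, and
Aubry duality states that
\begin{equation}\label{dual}
\Sigma_\lambda=\lambda\Sigma_{1/\lambda},\qquad
N_\lambda(\lambda E)=N_{1/\lambda}(E),\qquad \lambda>0.
\end{equation}

We will use the following well known lemma twice.

\begin{lemma}\label{bounded}
If $E\in\Sigma_\lambda$, then for some $\theta$ the equation
$H_{\lambda,\theta}u=Eu$ has a solution with $\|u\|_\infty=u_0=1$.
\end{lemma}

\begin{proof}
The matrix $(H_{\lambda,0}-E-i\epsilon)^{-1}$ is symmetric, decays exponentially
off the diagonal, and has norm $1/\epsilon$ on $\ell^2$. By Schur's test its norm
on $\ell^\infty$ is at least $1/\epsilon$. So there is $u$ with $\|u\|_\infty=1$
and $\|(H_{\lambda,0}-E)u\|_\infty\le3\epsilon$. Translate $u$, which changes the
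phase, and multiply it by a constant of modulus one, so that $u_0>1-\epsilon$.
Now pass to a pointwise limit along a sequence $\epsilon\to0$.
\end{proof}

\subsection{The Lyapunov exponent}

For $z\in\C$ let
\begin{equation}
S(x)=\begin{pmatrix}z-2\lambda\cos2\pi x&-1\\1&0\end{pmatrix},\qquad
A_n(x)=S(x+(n-1)\alpha)\cdots S(x).
\end{equation}
The Lyapunov exponent $L_\lambda(z)=\inf_n\frac1n\int_0^1\ln\|A_n(x)\|\,dx$ is
non-negative, and it is upper semicontinuous in $z$. We need two standard facts
about it. The first follows from unique ergodicity \cite{F}, and the second is
the Thouless formula \cite{AS}, \cite{CS}:
\begin{align}
L_\lambda(z)&=\lim_{n\to\infty}\frac1n\ln\max_{x\in\R}\|A_n(x)\|,\label{furman}\\
L_\lambda(z)&=\int\ln|z-x|\,dN_\lambda(x).\label{thouless}
\end{align}

The next result is due to Bourgain and Jitomirskaya \cite[Corollary 2]{BJ}. We
do not rely on their proof, and give an elementary one in \S\ref{zero}.

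\begin{thm}\label{L}
If $0<\lambda\le1$ and $E\in\Sigma_\lambda$, then $L_\lambda(E)=0$.
\end{thm}

\subsection{The trace and the function $w$}

Let $(Uu)_n=u_{n+1}$ and $(Vu)_n=e^{2\pi i(\theta+n\alpha)}u_n$, viewed as
families of operators indexed by $\theta$. Then $UV=e^{2\pi i\alpha}VU$ and
$H_\lambda=U+U^*+\lambda(V+V^*)$. On the $C^*$-algebra generated by $U$ and $V$
put $\tau(X)=\int_0^1\langle\delta_0,X_\theta\delta_0\rangle\,d\theta$. Since
$\tau(U^pV^q)=0$ for $(p,q)\ne(0,0)$, we have $\tau(XY)=\tau(YX)$. For $z\in\HH$
let
\begin{equation}
G=(z-H_\lambda)^{-1},\qquad g_\lambda(z)=\tau(G)=\int\frac{dN_\lambda(x)}{z-x},
\qquad h_\lambda(z)=\tau(G(V+V^*)).
\end{equation}
Both functions are smooth in $(\lambda,z)$, and $\Im g_\lambda<0$.

For $z\in\HH\cup(\R\setminus\Sigma_\lambda)$ define
$w_\lambda(z)=\int\ln(z-x)\,dN_\lambda(x)$, with the argument of $z-x$ taken in
$[0,\pi]$. By (\ref{thouless}), $\Re w_\lambda=L_\lambda$. On $\HH$ we have
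\begin{equation}\label{dw}
\partial_zw_\lambda=g_\lambda,\qquad \partial_\lambda w_\lambda=-h_\lambda.
\end{equation}
The second formula is obtained by integrating
$\partial_\lambda g_\lambda=\tau(G(V+V^*)G)=-\partial_zh_\lambda$ from $z$ to
$z+i\infty$.

\section{Subordination}\label{sub}

\begin{lemma}\label{cone}
If $\lambda>0$ and $z\in\HH$, then $\Im\,(h_\lambda(z)/g_\lambda(z))\le0$.
\end{lemma}

\begin{proof}
The elements $W_{p,q}=e^{-\pi ipq\alpha}U^pV^q$ are orthonormal for the inner
product $\tau(X^*Y)$, so $\phi_{p,q}=\tau(GW_{p,q})$ belongs to $\ell^2(\Z^2)$.
Notice that $g_\lambda=\phi_{0,0}$ and $h_\lambda=\phi_{0,1}+\phi_{0,-1}$. The
commutation relation gives
\[
H_\lambda W_{p,q}=e^{\pi iq\alpha}W_{p+1,q}+e^{-\pi iq\alpha}W_{p-1,q}
+\lambda e^{-\pi ip\alpha}W_{p,q+1}+\lambda e^{\pi ip\alpha}W_{p,q-1},
\]
and $W_{p,q}H_\lambda$ is the same sum with conjugate coefficients. For
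$(p,q)\neq(0,0)$, both $\tau(GH_\lambda W_{p,q})$ and $\tau(GW_{p,q}H_\lambda)$
equal $z\phi_{p,q}$. Adding and subtracting these two equations, we get
\begin{align}
\cos(\pi q\alpha)(\phi_{p+1,q}+\phi_{p-1,q})
+\lambda\cos(\pi p\alpha)(\phi_{p,q+1}+\phi_{p,q-1})&=z\phi_{p,q},\label{plus}\\
\sin(\pi q\alpha)(\phi_{p+1,q}-\phi_{p-1,q})
-\lambda\sin(\pi p\alpha)(\phi_{p,q+1}-\phi_{p,q-1})&=0.\label{minus}
\end{align}
Write (\ref{plus}) as $\sum_yK(x,y)\phi_y=z\phi_x$, where $y$ runs over the four
neighbors of $x=(p,q)$. The kernel $K$ is real, symmetric and bounded.

Consider the double cone $\Gamma=\{(p,q)\ne(0,0),\ |q|\ge|p|\}$. If $|q|>|p|$,
all neighbors of $(p,q)$ are in $\Gamma\cup\{0\}$. If $|q|=|p|\neq0$, let $a$ and
$b$ be the signs of $p$ and $q$. Since $\alpha$ is irrational, we can cancel the
sines in (\ref{minus}), which becomes
\[
\phi_{p-a,q}+\lambda\phi_{p,q+b}=\phi_{p+a,q}+\lambda\phi_{p,q-b}.
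\]
The two neighbors on the left are in $\Gamma$, and the two on the right are
outside $\Gamma\cup\{0\}$. The cosines in (\ref{plus}) are equal at such a point,
so each pair contributes one half of $z\phi_{p,q}$. Thus
\begin{equation}\label{closed}
\sum_{y\in\Gamma\cup\{0\}}K(x,y)\phi_y=z\,\sigma_x\phi_x,\qquad x\in\Gamma,
\end{equation}
where $\sigma_x=1/2$ on the diagonals and $\sigma_x=1$ elsewhere.

Multiply (\ref{closed}) by $\overline{\phi_x}$ and sum over $\Gamma$. The terms
with $y\in\Gamma$ add up to a real number. The origin is adjacent only to the
points $(0,\pm1)$ of $\Gamma$, and $K=\lambda$ on these two bonds. Taking
imaginary parts, we find
\[
\lambda\Im\,(g_\lambda\overline{h_\lambda})
=\Im z\sum_{x\in\Gamma}\sigma_x|\phi_x|^2\ge0.\qedhere
\]
\end{proof}

\begin{thm}\label{subord}
If $0<\mu<\lambda$, then $w_\lambda(\HH)\subset w_\mu(\HH)$.
\end{thm}

\begin{proof}
Given $z_0\in\HH$, solve
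\begin{equation}\label{ode}
\frac{dz}{d\nu}=\frac{h_\nu(z)}{g_\nu(z)},\qquad z(\lambda)=z_0,
\end{equation}
for $\nu$ decreasing from $\lambda$ to $\mu$. By (\ref{dw}), $w_\nu(z(\nu))$ is
constant. This keeps $z(\nu)$ bounded, since
$\Re w_\nu(z)\ge\ln(|z|-2-2\lambda)$ for large $|z|$. By Lemma \ref{cone},
$\Im z(\nu)\ge\Im z_0$. So the solution stays in a compact subset of $\HH$ and
exists down to $\nu=\mu$, where $w_\mu(z(\mu))=w_\lambda(z_0)$.
\end{proof}

\section{Gaps for small coupling}\label{small}

\begin{thm}\label{seed}
Let $t\in(0,1)\cap(\alpha\Z+\Z)$. For every sufficiently small $\mu>0$ there
exists $E\in\R\setminus\Sigma_\mu$ with $N_\mu(E)=t$.
\end{thm}

\begin{proof}
Let $E_*=-2\cos\pi t$. For a suitable sign in $\rho=\pm(1-t)/2$ we have
$2\rho\in k\alpha+\Z$ with $k\ge1$, and $E_*=2\cos2\pi\rho$. By (\ref{dual}),
$\Sigma_\mu$ is the spectrum of $T=\mu H_{1/\mu,s-\rho}$, that is, of
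\[
(Tu)_n=\mu(u_{n+1}+u_{n-1})+v_n(s)u_n,\qquad v_n(s)=2\cos2\pi(s-\rho+n\alpha).
\]
Notice that $v_{k-n}(-s)=v_n(s)$, that $v_0'(0)\ne0$, and that $v_n(0)=E_*$ only
for $n=0$ and $n=k$.

Let $(\mu,E,s)$ vary in a small neighborhood of $(0,E_*,0)$. The restrictions of
$T-E$ to the intervals $[-2k,-1]$, $[1,k-1]$ and $[k+1,3k]$ are then invertible,
with inverses bounded and analytic in the parameters. (The middle interval is
empty if $k=1$.) On an interval of $j$ sites, the entry of the inverse which
joins the two ends is $\pm\mu^{j-1}$ divided by the determinant, so it has size
comparable to $|\mu|^{j-1}$.

Suppose that $Tu=Eu$ and $\|u\|_\infty\le1$. On the three intervals, solve for
$u$ in terms of $u_{-2k-1}$, $u_0$, $u_k$ and $u_{3k+1}$. Substituting in the
equations at the sites $0$ and $k$, we obtain
\begin{equation}\label{schur}
\begin{pmatrix}d(\mu,E,s)&\kappa\\ \kappa&d(\mu,E,-s)\end{pmatrix}
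\begin{pmatrix}u_0\\u_k\end{pmatrix}=O(|\mu|^{2k+1}).
\end{equation}
The matrix is real and does not depend on $u$. The function $d$ is analytic, with
$d(0,E,s)=v_0(s)-E$, and $|\kappa|\ge c|\mu|^k$ for some constant $c>0$. The form
of the lower right entry comes from the symmetry $(n,s)\mapsto(k-n,-s)$.

By the implicit function theorem there is a continuous function $E(\mu)$ with
$E(0)=E_*$ and $d(\mu,E(\mu),0)=0$. Take $E=E(\mu)$. Since $\partial_sd\neq0$,
the diagonal entries in (\ref{schur}) have non-positive product. Hence the
determinant has modulus at least $c^2\mu^{2k}$, and $u_0=O(|\mu|)$, uniformly for
small $s$.

It follows that $E(\mu)\notin\Sigma_\mu$ for all small $\mu>0$. Otherwise Lemma
\ref{bounded} gives, for some $s$, a solution of $Tu=E(\mu)u$ with
$\|u\|_\infty=u_0=1$. The equation at $0$ shows that $|v_0(s)-E(\mu)|\le2\mu$, so
the phase $s-\rho$ is close to $\rho$ or to $-\rho$ modulo $1$. Replacing $u_n$
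by $u_{-n}$ reverses the sign of the phase, so we may assume that $s$ is small.
Then $1=u_0=O(\mu)$, which is absurd.

Finally, by (\ref{minmax}), $N_\mu(E(\mu))$ is locally constant for small $\mu>0$
and tends to $N_0(E_*)=t$ as $\mu\to0$. So it equals $t$.
\end{proof}

\section{Proof of the Main Theorem}\label{main}

By (\ref{dual}) and the symmetry $\lambda\mapsto-\lambda$, we may assume that
$0<\lambda\le1$. The compact set $\Sigma_\lambda$ supports a measure without
atoms and equals its support, so it has no isolated points. If it contained an
open interval, $N_\lambda$ would be strictly increasing there, and would take
some value of the dense set $\alpha\Z+\Z$ exactly once. The following theorem
excludes this, and so completes the proof.

\begin{thm}\label{dry}
Let $0<\lambda\le1$ and $t\in(0,1)\cap(\alpha\Z+\Z)$. Then $N_\lambda^{-1}(t)$ is
an interval of positive length.
\end{thm}

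\begin{proof}
Otherwise $N_\lambda^{-1}(t)$ is a single point $E_0$. It lies in
$\Sigma_\lambda$, so $L_\lambda(E_0)=0$ by Theorem \ref{L}.

We first show that $w_\lambda(\HH)$ contains the ray $R_t$ of (\ref{ray}). For
$y>0$, the function $x\mapsto\Im w_\lambda(x+iy)$ decreases strictly from $\pi$
to $0$. So it equals $\pi(1-t)$ at a unique point $x(y)$, which depends
continuously on $y$. As $y\to0$ we have
$\Im w_\lambda(x+iy)\to\pi(1-N_\lambda(x))$ for each $x$, and therefore
$x(y)\to E_0$. By upper semicontinuity, $L_\lambda(x(y)+iy)\to0$. On the other
hand $L_\lambda(x(y)+iy)\ge\ln y$ is unbounded as $y\to\infty$. Thus the curve
$w_\lambda(x(y)+iy)$ covers $R_t$.

Now take $0<\mu<\lambda$ and $E$ as in Theorem \ref{seed}. On a real interval
around $E$ the function $L_\mu$ is non-negative and, by (\ref{thouless}),
strictly concave. So $L_\mu(E)>0$, and
\[
w_\mu(E)=L_\mu(E)+i\pi(1-t)\in R_t\subset w_\lambda(\HH).
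\]
By Theorem \ref{subord}, $w_\mu(E)=w_\mu(z)$ for some $z\in\HH$. But
\[
\frac{w_\mu(z)-w_\mu(E)}{z-E}=\int_0^1g_\mu(E+s(z-E))\,ds
\]
has negative imaginary part. This is a contradiction.
\end{proof}

\begin{rem}
Together with (\ref{dual}), Theorem \ref{dry} says that all gaps are open for
every $\lambda\neq0$, which is the main result of \cite{BF}.
\end{rem}

\section{Proof of Theorem \ref{L}}\label{zero}

Fix $0<\lambda\le1$ and $E\in\Sigma_\lambda$, and suppose that
$L=L_\lambda(E)>0$. Let $P_n(x)$ be the determinant of the restriction of
$E-H_{\lambda,x}$ to $[0,n-1]$, with $P_0=1$ and $P_{-1}=0$. It is a real
trigonometric polynomial of degree $n$ whose extreme coefficients have modulus
$\lambda^n$, and
\begin{equation}\label{entries}
A_n(x)=\begin{pmatrix}P_n(x)&-P_{n-1}(x+\alpha)\\
P_{n-1}(x)&-P_{n-2}(x+\alpha)\end{pmatrix}.
\end{equation}
Fix $\gamma>L$. Below, $C$ denotes constants which may depend on $\gamma$ but not
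on $n$, $q$ or $Q$. By (\ref{furman}), $\|P_n\|_\infty\le Ce^{\gamma n}$.

We will see that $P_n$ is close to a polynomial of much lower degree, and that it
is small on a fine net. So it is small everywhere, which contradicts
(\ref{furman}). The first step is a form of the vanishing of Avila's acceleration
\cite{A}. We obtain it by applying Jensen's formula, in the spirit of Herman
\cite{H}, to the dual equation; compare \cite{GJYZ}. The second step is modeled
on the interpolation argument of \cite{J}.

\subsection{Decay of Fourier coefficients}

\begin{lemma}\label{fourier}
We have $|\hat P_n(q)|\le Ce^{\gamma n-L|q|}$ for all $n\ge0$ and $q\in\Z$.
\end{lemma}

\begin{proof}
Since $P_n$ is real, it is enough to consider $q\ge0$. For $\zeta$ in the disk
$D=\{|\zeta|<e^{-L}\}$ let
\[
\Phi(\zeta,x)=\sum_{n\ge0}P_n(x+\alpha)\zeta^{n+1},\qquad
F_q(\zeta)=\int_0^1\Phi(\zeta,x)e^{-2\pi iqx}\,dx.
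\]
By (\ref{furman}) the series converges uniformly in $x$ and locally uniformly in
$\zeta$. So $F_q$ is holomorphic in $D$, and $F_q(\zeta)\to0$ as $q\to\infty$.
The Taylor series of $F_q$ starts with $\zeta^{q+1}$, with a coefficient of
modulus $\lambda^q$.

Expansion along the first row gives
$P_n(x)=(E-2\lambda\cos2\pi x)P_{n-1}(x+\alpha)-P_{n-2}(x+2\alpha)$ for $n\ge1$.
Hence
\[
\zeta\Phi(\zeta,x+\alpha)+\zeta^{-1}\Phi(\zeta,x-\alpha)
+(2\lambda\cos2\pi x-E)\Phi(\zeta,x)=1.
\]
With $\omega=e^{2\pi i\alpha}$, the Fourier coefficients therefore satisfy
\begin{equation}\label{rec}
\lambda(F_{q+1}+F_{q-1})=(E-\omega^q\zeta-\omega^{-q}\zeta^{-1})F_q,\qquad q\ge1.
\end{equation}
For $\zeta\ne0$, the sequences $(F_{q+1}(\zeta))_{q\ge0}$ and
$(F_q(\omega\zeta))_{q\ge0}$ solve the same recurrence and tend to zero, so their
Wronskian vanishes. In terms of the meromorphic function $m=F_1/F_0$, this gives
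by induction
\begin{equation}\label{product}
F_{q+1}(\zeta)/F_q(\zeta)=m(\omega^q\zeta),\qquad q\ge0.
\end{equation}

By (\ref{rec}) with $q=1$, the function $1/m(\zeta)+m(\omega\zeta)$ is
holomorphic in $D\setminus\{0\}$. So $\zeta\neq0$ is a zero of $m$ exactly when
$\omega\zeta$ is a pole, of the same order. These zeros and poles cancel in
Jensen's formula. What remains is the simple zero at the origin, where
$|m'(0)|=\lambda$. Choosing $r\in(e^{-\gamma},e^{-L})$ so that $m$ has no zeros
or poles on the circle $|\zeta|=r$, we get
\[
\int_0^1\ln|m(re^{2\pi iy})|\,dy=\ln(\lambda r)<-L.
\]
The Birkhoff averages of the continuous function $\ln|m|$ under the rotation by
$\omega$ converge uniformly on this circle. So (\ref{product}) gives
$|F_q(\zeta)|\le Ce^{-Lq}$ for $|\zeta|=r$. By Cauchy's estimate,
$|\hat P_n(q)|\le Cr^{-n-1}e^{-Lq}$, and the lemma follows.
\end{proof}

\subsection{Smallness on a net}

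Let $\theta$ and $u$ be given by Lemma \ref{bounded}. For $a,b\ge0$, Cramer's
rule on the interval $[-a,b]$ gives
\begin{equation}\label{cramer}
P_{a+b+1}(\theta-a\alpha)\,u_0
=P_b(\theta+\alpha)\,u_{-a-1}+P_a(\theta-a\alpha)\,u_{b+1}.
\end{equation}
There are arbitrarily large $Q$ such that $|\alpha-p/Q|<Q^{-2}$ for some $p$
prime to $Q$. For such $Q$, every point of $\R/\Z$ is within $2/Q$ of the set
$X=\{\theta-a\alpha,\ Q\le a<2Q\}$. Let $n\in\{3Q-2,3Q-1,3Q\}$. Taking
$b=n-1-a<2Q$ in (\ref{cramer}), we see that
\[
\max_X|P_n|\le Ce^{2\gamma Q}.
\]

Let $f$ be the part of $P_n$ with frequencies $|q|\le Q/30$. By Lemma
\ref{fourier}, and since $L>0$,
\[
\|P_n-f\|_\infty\le Ce^{(3\gamma-L/30)Q}.
\]
Bernstein's inequality gives $\|f'\|_\infty\le\frac{2\pi Q}{30}\|f\|_\infty$.
Since $\frac{2\pi Q}{30}\cdot\frac2Q<\frac12$, it follows that
$\|f\|_\infty\le2\max_X|f|$. Combining these estimates,
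\[
\|P_n\|_\infty\le Ce^{2\gamma Q}+Ce^{(3\gamma-L/30)Q}.
\]
By (\ref{entries}) a bound of the same form holds for $\max_x\|A_{3Q}(x)\|$.
Letting $Q\to\infty$ in (\ref{furman}), we get
$3L\le\max\{2\gamma,\,3\gamma-L/30\}$. This is false when $\gamma$ is close
enough to $L$. Hence $L=0$.\qed

\end{document}
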